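\documentclass[11pt, oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\operatorname{fr}}
\tikzset{over/.style={preaction={draw,white,line width=5pt}},
  bead/.style={circle,draw,fill=white,inner sep=1pt,font=\scriptsize}}
\newcommand{\rings}[2]{
  \draw (0,.3)--(0,2) (0,-.3)--(0,-2);
  \draw (0,0) circle (#1);
  \draw[over] (0,0) circle (#2);
  \draw[over] (.3,0)--(2,0) (-.3,0)--(-2,0);
  \draw[dotted] (0,0) circle (.3);
  \node[bead] at (0,#1) {$E_1$}; \node[bead] at (0,-#1) {$E_2$};
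  \node[bead] at (#2,0) {$E_3$}; \node[bead] at (-#2,0) {$E_4$};}
\newcommand{\legs}{
  \draw (-.28,.78)--(-1,1.4);
  \draw (.28,.22) .. controls (.5,-.3) and (-.3,-.7) .. (-1,-1.1);
  \draw (.28,.78) .. controls (1,1.2) and (1.3,-.5) .. (2,-1.1);}

\begin{document}

\title{A flyping theorem for adequate knots of Turaev genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two minimal diagrams of a prime, adequate knot of Turaev genus one are related by flypes and two further moves.
On the way, we use definite spanning surfaces to classify alternating two-string tangles up to free isotopy.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our aim is to extend Tait's flyping theorem to a class of non-alternating knots.
Prime alternating knots and tangles can be tabulated by combinatorics alone, as in the census of McKay and Meier~\cite{MM}, because of two facts.
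Their reduced alternating diagrams have minimal crossing number, and their minimal diagrams differ only by flypes.
The first fact was extended to adequate knots in 1988~\cite{LT,Thi88}.
We prove a counterpart of the second for adequate knots of Turaev genus one; genus zero is the alternating case.
These knots include the semi-alternating knots and the adequate non-alternating Montesinos knots.
They are built from alternating tangles of arbitrary complexity and need not be arborescent.

\begin{theorem}
\label{thm:main}
Let $K$ be a prime, adequate knot of Turaev genus one.
Any two minimal-crossing diagrams of $K$ are related by flypes, transfers, and at most one ring exchange.
\end{theorem}

The two additional moves are defined in Section~\ref{sec:moves}.
They preserve the knot type and the number of crossings, so Theorem~\ref{thm:main} classifies these knots in terms of their diagrams.
Under a hypothesis that can be checked by inspection, Tait's statement holds unchanged.

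\begin{corollary}
\label{coro:flypes}
Suppose in addition that some minimal diagram of $K$ consists of two alternating tangles, one of which is neither a visible sum nor ringed.
Then all minimal diagrams of $K$ are flype-equivalent.
\end{corollary}

A minimal diagram of $K$ is a cycle of alternating tangles, and one would like to apply the flyping theorem to each of them.
The obstacle is that this theorem concerns isotopy rel.\ boundary, whereas an isotopy of $K$ may move the endpoints of a tangle around its boundary sphere.
The main ingredient is therefore a flyping theorem for free isotopy.
An alternating tangle diagram is \emph{tight} if its numerator and denominator closures are both reduced; the remaining terms are defined in Section~\ref{sec:anatomy}.

\begin{theorem}
\label{thm:free}
Up to flypes and dihedral symmetry, the free isotopy class of a prime tangle with four endpoints has at most two tight diagrams.
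If it has two, and there are no circle-components, then one is a sum of at least two switchable diagrams and the other is obtained by switching every summand (and turning every second summand over).
\end{theorem}

To prove this, we show that the equators on which a tangle is alternating form a convex family in the Farey graph (Corollary~\ref{coro:convex}).
This depends on a linear order on slopes, which is special to four endpoints.
We do not treat higher Turaev genus, and Theorem~\ref{thm:main} is proved for knots only.

\subsection{Historical notes}

The flyping theorem is due to Menasco and Thistlethwaite~\cite{MT}.
Versions for tangles with fixed endpoints were given by Sundberg and Thistlethwaite~\cite{ST} and, for any number of endpoints, by McKay and Meier~\cite{MM}.
Kanenobu, Saito, and Satoh tabulated tangles with free endpoints through seven crossings~\cite{KSS}.
Diagrams of Turaev genus one were described by Armond and Lowrance~\cite{AL} and by Kim~\cite{Kim}; that description does not say when two diagrams give the same knot.

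Arborescent knots were classified by Bonahon and Siebenmann~\cite{BS}, and for Montesinos knots the transfer is a classical move.
The configuration we call a ring is that of Menasco's hidden Conway spheres~\cite{Men}, studied further in~\cite{Thi91,HTT}.
Thistlethwaite also analyzed the structure of alternating tangles in~\cite{Thi98}.
We have not been able to consult that paper, and Theorems~\ref{thm:free} and~\ref{thm:sum} may overlap with it or with~\cite{Thi91}.
Our claim of novelty concerns Theorem~\ref{thm:main}.

Greene~\cite{Gre} and Howie~\cite{How} characterized alternating knots by their spanning surfaces, and Kindred used this to reprove the flyping theorem~\cite{Kin}.
Proposition~\ref{prop:greene} adapts Greene's argument to tangles.
Our intervals of slopes are modeled on the intervals of thin fillings of Kotelskiy, Watson, and Zibrowius~\cite{KWZ}.

\subsection*{Statement of AI use}

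This paper was written by an AI system.
No proof relies on computer calculation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tangles, slopes, and moves}
\label{sec:anatomy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{tangle} is a neatly embedded 1--manifold $T\subset\B^3$ with four endpoints on the equator; circle-components are allowed unless excluded.
It is \emph{prime} if every sphere meeting it in two points bounds a ball meeting it in an unknotted arc.
Prime tangles are non-split.
Equality of tangles means isotopy rel.\ boundary, while \emph{free isotopy} means orientation-preserving homeomorphism of pairs.

We write $[r]$ for the rational tangle with fraction $r$ and call it \emph{integral} if $r\in\Z$.
We write $T+U$ for the horizontal sum.
Note that $[\pm1]+T=T^\flat+[\pm1]$, where $T^\flat$ is $T$ turned over about the horizontal axis.
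Link diagrams lie in the 2--sphere and are taken up to isotopy and turning over.

\subsection{Slopes and equators}

For a \emph{slope} $r\in\mathbb Q\cup\{\infty\}$, let $a_r$ be the pair of arcs in $\partial\B^3$ parallel to $[r]$.
The curve separating these arcs is said to have slope $r$.
Let $T(r)$ be the link $T\cup a_r$, so that $T(0)$ and $T(\infty)$ are the numerator and denominator closures.

Slopes $r=p/q$ and $s=p'/q'$ are \emph{adjacent} if $|pq'-p'q|=1$.
Then $a_r\cup a_s$ is a circle through the four endpoints, which we call the \emph{equator} $\{r,s\}$.
The mapping class group of the four-punctured sphere acts on slopes as $\mathrm{PSL}_2(\Z)$, with kernel generated by the half-turns about the coordinate axes.
So any equator can be moved to $\{0,\infty\}$, uniquely up to the eight rotations of $\B^3$ preserving the endpoints; these rotations are the \emph{dihedral symmetries}.
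A diagram of the result is a diagram of $T$ \emph{on} that equator.
The diagrams of the free isotopy class of $T$ are exactly the diagrams of $T$ on its various equators.

There are integers $u,v$ with $\det T(p/q)=|qu-pv|$ for all $p/q$~\cite{Con}.
Unless both vanish, $f(T)=u/v$ is the unique slope whose closure has determinant zero.

\subsection{Alternating diagrams}

An \emph{alternating} tangle diagram is always assumed to be connected, to have a crossing, and to be strongly prime: a circle meeting it in two points encloses no crossings.
Such a diagram is reduced and presents a prime tangle, and a connected, reduced, alternating diagram of a prime tangle is strongly prime~\cite[Theorem~3.8 and proof of Lemma~4.1]{MM}.
The diagram is \emph{positive} or \emph{negative} according as its over/under pattern at the endpoints is that of $[1]$ or $[-1]$.
Counting spanning trees shows that $0<f(T)<\infty$ in the positive case.
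A quarter-turn reverses the sign.

An alternating diagram is a \emph{visible sum} along $\infty$ if it has the form $D_1+D_2$ with crossings in both summands; likewise along $0$, after a quarter-turn.
A crossing is \emph{removable} if two opposite corners lie in regions meeting the boundary, that is, if it is nugatory in one of the closures.
Thus a tight diagram is an alternating diagram without removable crossings.

An \emph{atom} is an alternating diagram whose denominator closure is reduced and prime.
That closure is a non-trivial prime link~\cite{Men}, so an atom is not integral.
If the denominator closure of an alternating diagram $D$ is reduced, then it is composite exactly when $D$ is a visible sum along $\infty$.
Hence such a $D$ is a sum of atoms.
A \emph{mixed sum} is a sum of atoms in which both signs occur.

\subsection{Transfers and ring exchanges}
\label{sec:moves}

An alternating diagram $S$ of sign $\epsilon$ is \emph{switchable} if it is obtained from an alternating diagram $S_0$ by adding one crossing between the two lower (or two upper) endpoints.
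It is an atom.
In $S+[-\epsilon]$, one strand runs over both, or under both, of the crossings outside $S_0$.
Swinging this strand across $S_0$ gives a switchable diagram $S^\dagger$ of sign $-\epsilon$, with as many crossings as $S$; see Figure~\ref{fig:moves}(a).
Thus $S=S^\dagger+[\epsilon]$, and we say that $S^\dagger$ is obtained by \emph{switching} $S$.

Consider the numerator closure of $T_1+\dots+T_p$, where $T_i$ and $T_j$ are switchable of opposite signs and $i<j$.
Turn $T_{i+1}+\dots+T_j$ over, creating a crossing to the right of $T_i$ and an opposite one to the right of $T_j^\flat$.
For one direction of turning, both crossings can be absorbed by switching $T_i$ and $T_j^\flat$.
The combined move is a \emph{transfer}.

A \emph{ring} is a diagram in an annulus of the following kind.
Take four radial strands, numbered cyclically, and the core circle.
Let the circle pass under two opposite strands, or over both.
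Replace its other two intersections by tangle diagrams, the \emph{beads}.
An alternating diagram is \emph{ringed} if it consists of a ring surrounding a disk, with crossings in the disk and in both beads.

Suppose two rings are concentric and adjacent, with one passing under strands $1,3$ and the other over strands $2,4$.
The first ring and strands $2,4$ can be placed entirely below the second ring and strands $1,3$.
So the rings can slide past each other, as in Figure~\ref{fig:moves}(b).
This move is a \emph{ring exchange}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.85]
  \node at (-2.6,.2) {(a)};
  \begin{scope}[shift={(-.5,0)}]
    \legs
    \draw[over] (-.28,.22) .. controls (-.6,-.4) and (.5,-1) .. (1,-.3) -- (2,1.4);
    \draw[fill=white] (0,.5) circle (.42); \node at (0,.5) {$S_0$};
  \end{scope}
  \draw[<->] (2.4,.2)--(3.6,.2);
  \begin{scope}[shift={(5.5,0)}]
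    \legs
    \draw[over] (-.28,.22) .. controls (-1,-.3) and (-1,.9) .. (-.3,1.3) .. controls (.3,1.6) and (1.3,1.4) .. (2,1.4);
    \draw[fill=white] (0,.5) circle (.42); \node at (0,.5) {$S_0$};
  \end{scope}
  \node at (-2.6,-3.6) {(b)};
  \begin{scope}[shift={(0,-3.6)}] \rings{.85}{1.5} \end{scope}
  \draw[<->] (2.4,-3.6)--(3.6,-3.6);
  \begin{scope}[shift={(6,-3.6)}] \rings{1.5}{.85} \end{scope}
\end{tikzpicture}
\caption{(a) The diagrams $S+[-\epsilon]$ and $S^\dagger$; and (b) a ring exchange, with the rest of the knot lying inside and outside the annulus shown.}
\label{fig:moves}
\end{figure}

\begin{remark}
In general, neither move is a product of flypes, because flypes preserve the numbers of crossings of the two checkerboard types.
For the closure of $[1/2]+[1/3]+[-1/5]+[-1/7]$, a transfer changes these numbers from $\{5,12\}$ to $\{8,9\}$.
For a union of two ringed diagrams, a ring exchange changes them if the two rings have different numbers of crossings and the two disks do too.
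\end{remark}

\subsection{Conway spheres and disks}

A \emph{Conway sphere} meets a link transversely in four points.
It is \emph{essential} if it is incompressible in the link complement.
It is \emph{visible} in a diagram if it is isotopic to a sphere obtained by capping off, above and below, a circle that meets the diagram four times.
A prime tangle is \emph{essential} if its punctured boundary is incompressible.

A \emph{Conway disk} of slope $g$ in a tangle $T$ is a disk that is bounded by the curve of slope $g$ and meets $T$ twice.
In coordinates with $g=\infty$, it gives a decomposition $T=U+V$, which we call a sum \emph{along $g$}.
The disk is \emph{essential} if neither $U$ nor $V$ is integral.
If there is no such disk, then $T$ is \emph{indecomposable} along $g$.

\begin{lemma}
\label{lem:standard}
\begin{enumerate}
\item A prime tangle is rational or essential. A union of two essential tangles is a prime, non-split link.
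\item If $U$ and $V$ are prime and differ from $[\infty]$, then $U+V$ is prime. It is rational only if one summand is integral and the other is rational.
\item All essential Conway disks in an essential tangle have the same slope.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are standard; see~\cite{Lic}.
They reflect the fact that the branched double cover is a solid torus for a rational tangle, and is irreducible and boundary-irreducible for an essential one.

For (3), an essential Conway disk lifts to a separating essential annulus.
The JSJ piece containing the boundary torus is then Seifert fibered, with the slope of the annulus as fiber.
This slope is unique unless the cover is the twisted interval bundle over the Klein bottle~\cite{Jac}.
There, the essential annulus of the second fibration is non-separating.
\end{proof}

\begin{lemma}
\label{lem:position}
Let $\Sigma$ be an essential Conway sphere for a prime, atoroidal knot $K$, and let $X$ be one of its sides.
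\begin{enumerate}
\item Any essential Conway sphere $\Sigma'$ can be isotoped to miss $\Sigma$ or to meet it in one curve, with each half of either sphere an essential Conway disk in a side of the other.
\item Let $X=T_1+\dots+T_p$, with each $T_i$ non-integral and indecomposable along $\infty$.
Every essential Conway sphere in $X$ is isotopic into some $T_i$ or to the boundary of some $T_i+\dots+T_j$.
Every essential Conway disk of slope $\infty$ is isotopic to one of the $p-1$ dividing disks.
\item If $X=T_1'+\dots+T_q'$ is another such sum, then $q=p$ and $T_i'=[-k_{i-1}]+T_i+[k_i]$ for integers $k_i$ with $k_0=k_p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be a side of $\Sigma$ or one of the balls $T_i$.
Let $A\subset\beta$ be an annulus that misses $K$ and is bounded by two curves of the same slope (slope $\infty$, in the case of $T_i$).
We claim that $A$ is parallel into $\partial\beta\setminus K$.

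Together with an annulus in $\partial\beta$, it bounds a region $R\subset\beta$, which misses $K$ because $K$ is connected.
The complement of $R$ is a solid torus whose meridian is a component of $\partial A$.
This meridian is homotopically non-trivial in $\S^3\setminus K$ and links $K$ evenly.
If $R$ were a non-trivial knot exterior, then $\partial R$ would be an essential torus.
So $R$ is a solid torus on which $\partial A$ is longitudinal, proving the claim.

Now make the given sphere or disks meet $\Sigma$, or the dividing disks, minimally.
Incompressibility, irreducibility, and primeness exclude curves that bound a disk with at most one puncture.
The claim excludes an annulus that returns to $\Sigma$ or to the same dividing disk.
It also excludes an annulus joining $\partial X$ to a dividing disk.
Part (1) follows, since an inessential half could be pushed across the other sphere.

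In (2), a sphere that meets the dividing disks consists of boundary-parallel annuli crossing consecutive summands, together with two Conway disks.
By indecomposability, these disks are parallel to ends of summands, so the sphere is as stated.
A system of disjoint essential disks misses the dividing disks, so each of its members is parallel to one of them.

In (3), it follows from Lemma~\ref{lem:standard}(2) that the two systems are isotopic.
The integers $k_i$ record the half-twists by which the two identifications of the $i$th twice-punctured disk differ.
\end{proof}

\subsection{Adequate diagrams and doubles}

A link diagram is \emph{adequate} if, in both the all-$A$ and the all-$B$ state, no crossing joins a state circle to itself.
If a connected diagram has $c$ crossings and these two states have $s$ circles in total, then its \emph{Turaev genus} is $(c+2-s)/2$.
The Turaev genus of a link is the minimum over its diagrams.

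A \emph{necklace} is the numerator closure of $R_1+\dots+R_{2m}$, where the \emph{blocks} $R_i$ are alternating diagrams whose signs alternate.
Its non-alternating edges are exactly those joining blocks.

\begin{theorem}[\cite{LT,Thi88,Abe,AL,Kim}]
\label{thm:adequate}
If a link has an adequate diagram, then its minimal diagrams are exactly its adequate diagrams.
If the link is also non-split, these diagrams realize its Turaev genus.
If moreover it is prime and of Turaev genus one, they are necklaces.
\end{theorem}

\begin{lemma}
\label{lem:necklace}
A necklace has Turaev genus one.
For $m=1$, it is adequate exactly when both blocks are tight.
For $m\ge2$, it is adequate exactly when every block has reduced denominator closure.
\end{lemma}

\begin{proof}
In either extreme state, each block resolves into the boundaries of its regions of one color.
These consist of circles, one for each interior region of that color, and a copy of $[0]$ or $[\infty]$.
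The two patterns alternate around the necklace.
They join into $m$ further circles, each containing both arcs of one $[0]$ and one arc from the $[\infty]$ on either side.

A block with $c_i$ crossings has $c_i-1$ interior regions, so $s=(c-2m)+2m=c$ and the genus is one.
A crossing joins a circle to itself exactly when it joins the two arcs of a $[0]$, or when $m=1$ and it joins the two arcs of the $[\infty]$.
\end{proof}

\begin{proposition}
\label{prop:double}
Let $D$ be a tight diagram or a mixed sum, presenting $T$.
Then $T$ is essential, and no diagram of $T$ on any equator has fewer crossings than $D$.
Up to dihedral symmetry, any diagram with as many crossings is tight or a mixed sum.
\end{proposition}

\begin{proof}
The double of $(\B^3,T)$ is a link depending only on the free isotopy class of $T$.
Reflecting $D$ in its boundary circle gives a diagram of this link, which is an adequate necklace by Lemma~\ref{lem:necklace}.
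So the doubled diagram is minimal, and hence so is $D$.
In particular, $T$ is not rational, and it is essential by Lemma~\ref{lem:standard}.

If $D'$ has as many crossings as $D$, then its double is also minimal, so it is an adequate necklace by Theorem~\ref{thm:adequate}.
The four edges crossing the mirror are non-alternating.
Therefore $D'$ consists of $m$ consecutive blocks out of $2m$, and Lemma~\ref{lem:necklace} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating tangles with free endpoints}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin by recalling the Tait theorems for a fixed equator and some facts about definite surfaces.
We then determine the equators on which a given tangle is alternating.

\begin{theorem}[\cite{ST} and {\cite[Theorem~1.2]{MM}}]
\label{thm:tait}
Let $D$ be an alternating tangle diagram, and let $D'$ present the same tangle rel.\ boundary.
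Then $D'$ has at least as many crossings as $D$, with equality exactly when $D'$ is alternating.
In that case, $D$ and $D'$ are related by flypes fixing the boundary.
\end{theorem}

Spanning surfaces are connected but need not be orientable.
A spanning surface $F$ for a link $L$ carries the Gordon--Litherland form $G_F$ on $H_1(F;\Z)$.
For a simple closed curve $x$, the number $G_F(x,x)$ is the linking number of $x$ with its double push-off, up to a universal sign that we fix in Lemma~\ref{lem:band}.
The framing of a component $J$ of $L$ is $\fr_F(J)=G_F(J,J)/2$.
We call $F$ \emph{positive} or \emph{negative} if $G_F$ is definite of that sign; a disk is both.

\begin{theorem}[\cite{GL,Gre}]
\label{thm:GL}
\begin{enumerate}
\item We have $|\det G_F|=\det L$, and $\operatorname{sign}G_F-\frac12\sum_J\fr_F(J)$ is independent of $F$.
\item The checkerboard surfaces of a connected alternating link diagram are definite of opposite signs. The diagram is reduced exactly when neither form represents $\pm1$.
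\item If a non-split link bounds a positive surface and a negative surface, then these are isotopic rel.\ boundary to the checkerboard surfaces of an alternating diagram.
\end{enumerate}
\end{theorem}

The last assertion of (2) holds because, up to sign, the two forms are the flow lattices of the two Tait graphs.

\subsection{Definite surfaces for tangles}

For the rest of this section, $T$ is a prime tangle that is alternating on some equator, and $f=f(T)$.
Order the slopes other than $f$ by writing $r\prec s$ if $r$ comes before $s$ as one travels from $f$ around $\mathbb R\cup\{\infty\}$ in the increasing direction.
For adjacent slopes $r\prec s$, the \emph{interval} $[r,s]$ is the arc between them that misses $f$.
Farey edges do not cross, so two intervals are nested or have disjoint interiors.

An interval is \emph{alternating} if $T$ has an alternating diagram on the corresponding equator.
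A positive diagram gives the interval $[\infty,0]$, which contains the negative slopes, and a negative diagram gives $[0,\infty]$.

A \emph{surface of slope $r$} is a spanning surface for $T(r)$ that lies in $\B^3$ and meets $\partial\B^3$ in $a_r$.
If $F$ is such a surface and $s$ is adjacent to $r$, attach to $F$ a hemisphere bounded by $a_r\cup a_s$ and push it inward.
The result is a surface $F^s$ of slope $s$.

\begin{lemma}
\label{lem:band}
If $F$ is positive and $s\prec r$, then $F^s$ is positive.
If $F$ is negative and $r\prec s$, then $F^s$ is negative.
The checkerboard surfaces for an alternating interval $[r,s]$ are a negative surface of slope $r$ and a positive surface of slope $s$.
\end{lemma}

\begin{proof}
Choose coordinates with $r=\infty$, so that $s=k$ is an integer.
As a surface in $\S^3$, $F^k$ is $F$ together with a band carrying $k$ half-twists.
Its form is therefore
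\[
\begin{pmatrix}G_F&w\\ w^{T}&b+k\end{pmatrix},
\]
where $w$ and $b$ do not depend on $k$; we fix the sign of the form so that $k$ has coefficient $+1$.
For every $k$, the determinant has absolute value $\det T(k)=|k-f|\det T(\infty)$.
So the Schur complement of $G_F$ is $k-f$.
Since $k\prec\infty$ exactly when $k>f$, the first two claims follow.

Now take a positive diagram, and let $F$ be its checkerboard surface of slope $\infty$.
Then $F^0$ is a checkerboard surface of the numerator closure, so it is definite.
It is negative because $0-f<0$.
Hence $F$ is negative, and the other checkerboard surface is positive.
\end{proof}

\begin{proposition}
\label{prop:greene}
Let $[r,s]$ be an interval.
If $T$ has a negative surface $F_-$ of slope $r$ and a positive surface $F_+$ of slope $s$, then $[r,s]$ is alternating.
\end{proposition}

\begin{proof}
Choose coordinates with $[r,s]=[0,\infty]$.
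For $u\in\{0,1,\infty\}$, form $T(u)$ by placing a diagram with at most one crossing in the outer ball.
Extend $F_\pm$ by the checkerboard surfaces of that diagram.
The extension is $F_\pm$ or $F_\pm^u$, so it is definite of the same sign by Lemma~\ref{lem:band}.

First, we control the intersections along $T$.
For a component $t$ of $T$ or of $T(u)$, let $i(t)$ be the algebraic intersection number of the traces of the two surfaces on a tube around $t$, both oriented along $t$.
Choose the sign so that $i=\fr_+-\fr_-$ on closed components.
If $T(u)$ has several components, then each is non-zero in the homology of both surfaces, so each has $i>0$.
This applies to the circle-components of $T$.

An arc $t$ of $T$ closes up, without the other arc, to a component $J$ of $T(u)$ for one of the three values of $u$.
If $u\ne1$, then $i(t)=i(J)>0$.
If $u=1$, then $i(t)+\eta=i(J)>0$, where $\eta=\pm1$ is the contribution of the outer crossing.
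This contribution does not depend on $T$.
Taking $T=[-1]$, where $i(t)=\pm1$, shows that $\eta=1$.
Thus $i(t)\ge0$ in all cases.
After an isotopy rel.\ $\partial\B^3$, the surfaces are transverse and all intersections of their traces are positive.

Next, we remove circles of intersection, following~\cite{Gre}.
Such a circle $x$ has $G_{F_+}(x,x)=G_{F_-}(x,x)$, so it is null-homologous in both surfaces.
It bounds an orientable subsurface of each, and these are definite Seifert surfaces for $x$ of opposite signs.
Computing the signature of $x$ from each shows that both are disks.
Since $T$ is non-split, an innermost circle can be removed by an isotopy.

The two extended surfaces for $T(1)$ now meet in $N$ arcs, one of which lies in the outer ball.
Near such an arc, take it to be vertical, with the two surfaces in the vertical coordinate planes.
At each end, the link runs along one of the two diagonal directions.
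The ends have equal signs and face opposite ways, so these diagonals differ.
Hence a neighborhood of the arc is a standard crossing ball.

Replacing the surfaces in each crossing ball by its equatorial disk gives a closed, connected, embedded surface $\Pi$ carrying a diagram of $T(1)$.
All crossings have the same checkerboard type, so the diagram alternates.
By Theorem~\ref{thm:GL}(1), the first Betti numbers of the two extended surfaces sum to $\frac12\sum_J i(J)=N$.
Therefore $\chi(\Pi)=(2-N)+N=2$.

It follows that $\Pi\cap\B^3$ is a disk bounded by $a_0\cup a_\infty$, on which $T$ alternates.
After nugatory crossings are removed, this diagram is connected and has a crossing, because $T$ is non-split and $f\notin\{0,\infty\}$.
\end{proof}

\begin{corollary}
\label{coro:convex}
If $[r,s]$ and $[r',s']$ are alternating, then so is every interval $[u,v]$ with $r\preceq u\prec v\preceq s'$.
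\end{corollary}

\begin{proof}
Any two slopes other than $f$ are joined by a monotone sequence of adjacent slopes.
Applying Lemma~\ref{lem:band} along such sequences gives a negative surface of slope $u$ and a positive surface of slope $v$.
\end{proof}

\subsection{Maximal intervals}

Let $D$ be a positive diagram of $T$.
An interval properly containing $[\infty,0]$ contains $[\infty,1]$ if $f>1$ and contains $[1,0]$ if $f<1$; there is none if $f=1$.
If $[\infty,1]$ or $[1,0]$ is alternating, then by Theorem~\ref{thm:tait}, $D$ is flype-equivalent to the diagram of that interval with one horizontal or vertical crossing added.
One closure of $D$ then fails to be minimal, so $D$ is not tight.
Conversely, if $D$ has more than one crossing, a removable crossing can be flyped to the boundary and deleted, giving a larger alternating interval.

In view of Corollary~\ref{coro:convex}, we conclude that when $T$ is essential, its tight diagrams are the diagrams of its maximal alternating intervals.
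Since crossings are lost at each step, every alternating interval lies in a maximal one.

\begin{lemma}
\label{lem:abut}
Suppose $[k,\infty]$ and $[\infty,0]$ are both alternating, and both diagrams have reduced closures along $\infty$.
If $T(\infty)$ is prime, then $\infty$ is interior to an alternating interval.
\end{lemma}

\begin{proof}
Let $L=T(\infty)$.
The outer ball is a regular neighborhood of an arc $\alpha$ with ends on $L$.
Let $F_-$ and $F_+$ be the checkerboard surfaces of slopes $k$ and $0$.
By Lemma~\ref{lem:band}, $F_-^\infty$ is negative and $F_+^\infty$ is positive.
Each contains a non-separating arc isotopic to $\alpha$, crossing the added hemisphere.
Each is also a checkerboard surface of a reduced diagram of $L$, so neither form represents $\pm1$.
By Theorem~\ref{thm:GL}, they are isotopic to the checkerboard surfaces $C_-$ and $C_+$ of a single reduced, alternating diagram of $L$.
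This diagram is prime because $L$ is.

The square complex dual to $C_-\cup C_+$ is the Dehn complex of the diagram.
It is a non-positively curved spine for the exterior of $L$; see~\cite{Wei} and~\cite[Chapter~II.5]{BH}.
In the universal cover, the lifts of $C_\pm$ correspond to hyperplanes.
So they are simply connected, and two of them meet in at most one lifted crossing arc.

Let a lift of $\alpha$ join the boundary planes $\Pi_1$ and $\Pi_2$.
There are lifts $\widetilde C_\pm$ in which the copy of $\alpha$ joins a boundary line $\ell_1^\pm\subset\Pi_1$ to a different boundary line $\ell_2^\pm\subset\Pi_2$.
The surfaces $C_\pm$ have different slopes on each boundary torus, so $\ell_j^+$ meets $\ell_j^-$ for $j=1,2$.
These two intersection points are distinct.
They must be the ends of the single crossing arc in $\widetilde C_+\cap\widetilde C_-$.
Hence $\alpha$ is homotopic, and therefore isotopic, in $C_+$ to a crossing arc.

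Deleting that crossing leaves an alternating diagram of $T$ on some equator.
The closure along $\infty$ adds one alternating crossing to it, so $\infty$ is interior to its interval.
\end{proof}

\begin{proposition}
\label{prop:two}
An essential tangle has at most two maximal alternating intervals.
If it has two, then they share an endpoint, and both tight diagrams are visible sums along that slope.
\end{proposition}

\begin{proof}
Suppose two maximal intervals share an endpoint $g$.
An alternating interval with $g$ in its interior would properly contain them.
So $T(g)$ is composite by Lemma~\ref{lem:abut}, and both diagrams are visible sums along $g$~\cite{Men}.
In particular, $T$ has an essential Conway disk of slope $g$.
By Lemma~\ref{lem:standard}(3), there is at most one such $g$.
Finally, by Corollary~\ref{coro:convex}, any two maximal intervals are joined by a finite chain of maximal intervals in which consecutive members share an endpoint.
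\end{proof}

\begin{lemma}
\label{lem:pair}
Suppose $\infty$ is interior to an alternating interval of $U$.
Then $U=S+[n]=S^\dagger+[n+1]$ for a positive switchable diagram $S$, where $n=\lfloor f(U)\rfloor$.
If $V$ is another such tangle, with $m=\lfloor f(V)\rfloor$, then the maximal alternating intervals of $U+V$ are $[\infty,n+m]$ and $[n+m+2,\infty]$.
Up to flypes, each of the two tight diagrams is a sum of two switchable diagrams.
\end{lemma}

\begin{proof}
An interval with $\infty$ in its interior contains $[n+1,n]$, which is therefore alternating.
Adding one crossing to its diagram gives the diagram $S$ for $[\infty,n]$.
A sum of two atoms of the same sign is tight, so $U+V$ has tight diagrams for both stated intervals.
By Proposition~\ref{prop:two} and Theorem~\ref{thm:tait}, there are no others.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums in alternating tangles}
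%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that an alternating tangle can be a sum in only two ways: visibly, or because of a ring.

\subsection{Rings and hidden spheres}

Consider a ring whose circle passes under strands $1$ and $3$; the other case is its mirror image.
The ring lies in a spherical shell.
An annulus joining the two boundary spheres passes under strands $1,3$ and over everything else.
It cuts the shell into an integral tangle, containing strands $1,3$, and a tangle $Z$, containing the circle, the beads, and strands $2,4$.
We call $Z$ the \emph{body} of the ring.
The slope of the annulus, on any of these spheres, is the \emph{axis} $g$.

\begin{lemma}
\label{lem:ring}
Let $H$ be a ringed diagram with inner disk $P$ and beads $E_1,E_2$.
\begin{enumerate}
\item We have $H=P+Z$ along $g$. The slope $g$ is interior to the interval of $P$ and lies outside the interval of $H$.
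\item We have $Z=E_1+E_2$ along a slope $g'\ne g$ that is interior to the intervals of both beads. The slope $g$ lies in no alternating interval of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
On either boundary sphere of the shell, $g$ is the slope of the one-crossing tangle whose over-strand joins $1$ to $3$.
This crossing has the sign of $H$, which is opposite to the sign of $P$.
Part (1) follows.

The vertical disk beneath strands $1,3$ meets $Z$ twice and separates the beads; let $g'$ be its slope.
On each bead, $g'$ is the slope of the one-crossing tangle in which the circle is the under-strand.
Since $H$ alternates, the circle enters each bead as an over-strand.
So $g'$ is interior to the interval of $E_j$, and in coordinates with $g'=\infty$, that interval is $[n_j+1,n_j]$ for an integer $n_j$.

Replace both beads by the crossingless tangles that join their inner radial ends to the part of the circle under strand $1$.
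This turns $Z$ into $[g]$.
Making the opposite replacement at both beads also gives $[g]$.
The two replacements for $E_j$ are $[n_j]$ and $[n_j+1]$, so $g=n_1+n_2+1$.
Now apply Lemma~\ref{lem:pair}.
\end{proof}

In this language, Menasco's classification of Conway spheres reads as follows.

\begin{theorem}[\cite{Men}; see also \cite{Thi91} and {\cite[Section~3]{HTT}}]
\label{thm:menasco}
In a connected, prime, reduced, alternating link diagram, an essential Conway sphere is either visible or isotopic to the boundary of the body of a ring.
In the second case, both beads and both disks complementary to the ring contain crossings.
\end{theorem}

The second kind of sphere is called \emph{hidden}.
Its description is symmetric: the two complementary disks are the beads of another ring, whose body is the other side of the sphere.

\begin{remark}
\label{rmk:relative}
We use Theorem~\ref{thm:menasco} inside tangles.
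Menasco's isotopies are guided by disks above and below the projection sphere, and they sweep across balls that meet the link in at most an unknotted arc.
Suppose the sphere misses some balls bounded by visible essential spheres.
The disks can be chosen to miss these balls, and the swept balls cannot contain them.
So the sphere stays disjoint from them.

Let $D$ be an alternating diagram of an essential tangle without circle-components.
The tight five-crossing diagram $[1/2]+[1/3]$, its quarter-turn, and their mirrors realize each sign with two different pairings of the endpoints.
So one of them, $W$, completes $D$ to a prime, reduced, alternating diagram of a knot.
This knot is atoroidal~\cite{Men}, so Lemma~\ref{lem:position} applies to the tangle.
Also, an essential Conway sphere in the tangle is visible in $D$ or bounds the body of a ring in $D$.
\end{remark}

\subsection{Essential Conway disks}

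\begin{theorem}
\label{thm:sum}
Let $D$ be a tight diagram of a tangle $T$ without circle-components, and suppose $T$ has an essential Conway disk of slope $g$.
Then either $g$ is a slope of the equator and $D$ is a visible sum along $g$, or $D$ is ringed with axis $g$.
\end{theorem}

\begin{proof}
We use induction on the number of crossings.
If $D$ is a visible sum, then it is a sum along $g$ by Lemma~\ref{lem:standard}(3).
Assume it is not.
Write $T=U+V$ along $g$, and complete $D$ by $W$ as in Remark~\ref{rmk:relative}.
By Lemma~\ref{lem:standard}, each of $U,V$ is rational or is bounded by an essential Conway sphere.
Push these spheres into the interior of $T$, and apply Theorem~\ref{thm:menasco} to them in turn.

First, suppose no sphere is hidden, so the essential summands are enclosed by disjoint circles in $D$.
Neither circle encloses every crossing, since the other summand would then be integral.
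Use coordinates on $\partial U$ with $g=\infty$.
If $U$ is essential, choose a short Farey arc that lies between consecutive integers and outside the interval of the enclosed diagram.
Let $U^*$ be a copy of $W$, placed so that the complementary arc is an alternating interval.
That interval contains $\infty$ in its interior.
It also contains the interval of the enclosed diagram, so $U^*$ has an alternating diagram of the same sign on the same equator.
Substitute this diagram for the enclosed one.
If $U$ is rational, put $U^*=U$.
Treat $V$ in the same way.

We obtain an alternating diagram $D^*$ of $U^*+V^*$, and we claim that it is not a visible sum.
An arc exhibiting a sum could either be pushed off the substituted disks, or would have both of its intersection points in one of them.
In the latter case, it could be moved to either side of that disk.
Either way, $D$ would be a visible sum.
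This proves the claim, and it follows that $D^*$ is tight.
But $U^*+V^*$ has two maximal intervals by Lemma~\ref{lem:pair}, which contradicts Proposition~\ref{prop:two}.

So one summand, say $V$, is the body of a ring in $D$.
Let $P$ be the disk inside the ring, let $H$ be the ring together with $P$, and let $Q\supset W$ be the disk outside.
The complement of $V$ is $P+Q$ along the axis, and it is also $U+W$ along $g$.
By Lemma~\ref{lem:standard}(3), these slopes agree on $\partial V$.

There is an annulus of slope $g$ that joins $\partial W$ to $\partial V$ and misses the knot.
Remove its trivial intersections with the disk dividing $P$ from $Q$.
The remaining curves link the knot evenly, so they encircle both punctures of that disk.
The part of the annulus next to $W$ therefore joins $\partial W$ to the axis on $\partial Q$.
It cuts the shell between these spheres in two, so that $Q=U'+W+U''$ along the axis.

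The diagram $H$ has at least six crossings, since two one-crossing beads would produce a circle-component.
So $Q$ has fewer crossings than $D$.
By Lemma~\ref{lem:ring}(1), the axis is interior to an alternating interval of $Q$.
By the induction hypothesis, applied to the maximal interval containing that one, $Q$ is indecomposable along the axis.
Thus $U'$ and $U''$ are integral, and $T$ is freely isotopic to $H$ with $g$ corresponding to the axis.
By Proposition~\ref{prop:double}, $D$ has no crossings outside $H$, so $D=H$.
\end{proof}

\begin{corollary}
\label{coro:indec}
An atom without circle-components is indecomposable along $\infty$.
In a ringed diagram without circle-components, $P$ and $Z$ are non-integral and indecomposable along the axis.
\end{corollary}

\begin{proof}
Suppose a tangle $T$ without circle-components has an essential Conway disk whose slope $g$ lies in an alternating interval.
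Then $T$ is essential by Lemma~\ref{lem:standard}(2).
Apply Theorem~\ref{thm:sum} to the maximal interval containing the given one.
By Lemma~\ref{lem:ring}(1), the ringed case cannot occur.
So $g$ is an endpoint and $T(g)$ is composite.
This excludes atoms and $P$.
Moreover, $P$ is non-integral by Lemma~\ref{lem:pair}.
For $Z$, use Lemmas~\ref{lem:ring}(2) and~\ref{lem:standard}.
\end{proof}

\begin{proposition}
\label{prop:compare}
Let $X$ be a side of an essential Conway sphere for a prime, atoroidal knot.
Suppose $X=T_1+\dots+T_p$ and $X+[k]=T_1'+\dots+T_q'$ are sums of atoms.
Then $q=p$ and $T_i'=[-k_{i-1}]+T_i+[k_i]$, with $k_0=0$ and $k_p=k$.
If $T_i$ has sign $\epsilon$, then one of the following holds:
\begin{enumerate}
\item $T_i'$ has sign $\epsilon$, and $k_i=k_{i-1}$; or
\item $T_i'$ has sign $-\epsilon$, the atom $T_i$ is switchable after flypes, and $k_i=k_{i-1}-\epsilon$.
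\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from Corollary~\ref{coro:indec} and Lemma~\ref{lem:position}(3).
After possibly turning $T_i$ over, we have $T_i'=T_i+[d]$ with $d=k_i-k_{i-1}$.
The denominator closures of the two atoms are reduced, alternating diagrams of one link, so the atoms have equally many crossings.
If their signs agree, then Theorem~\ref{thm:tait} shows that their crossing numbers differ by $|d|$, so $d=0$.

If their signs differ, then Lemmas~\ref{lem:abut} and~\ref{lem:pair} give $T_i=S+[n]$, with $S$ switchable of sign $\epsilon$.
Hence $T_i'=S^\dagger+[n+\epsilon+d]$.
The equal-sign case gives $n=0$ and $d=-\epsilon$, and Theorem~\ref{thm:tait} supplies the flypes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The first claim follows from Proposition~\ref{prop:two} and Theorem~\ref{thm:tait}.
If there are two maximal intervals, take their common endpoint to be $\infty$.
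The two tight diagrams are then sums of at least two atoms, all positive in one diagram and all negative in the other.
Apply Proposition~\ref{prop:compare}, using Remark~\ref{rmk:relative}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal diagrams in Turaev genus one}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $K$ be a prime, adequate knot of Turaev genus one.
It has a cellular alternating diagram on a Heegaard torus~\cite{DFKLS}.
By a theorem of Adams~\cite{Ada}, a prime knot with this property is hyperbolic or a torus knot, so $K$ is atoroidal.

By Theorem~\ref{thm:adequate}, every minimal diagram of $K$ is an adequate necklace with blocks $R_1,\dots,R_{2m}$.
Its \emph{waist} is the sphere around $R_1$ if $m=1$, and the sphere around $R_1+R_2$ otherwise.
By Lemma~\ref{lem:necklace}, the two sides of a waist are both tight, or are both mixed sums along the same slope.
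By Proposition~\ref{prop:double}, a waist is essential.

\begin{proposition}
\label{prop:visible}
Let $D$ and $D'$ be minimal diagrams of $K$.
If the waist $\Sigma$ of $D$ is visible in $D'$, then $D$ and $D'$ are related by flypes and transfers.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the sides of $\Sigma$.
Each of $D$ and $D'$ provides an equator on $\Sigma$ and diagrams of $X$ and $Y$ on it.
The total numbers of crossings agree.
By Proposition~\ref{prop:double}, the two diagrams of $X$ therefore have equally many crossings, as do those of $Y$, and all four are tight or mixed sums.
We first find a slope that belongs to both equators and along which all four are sums of atoms.

If all four are tight, then Proposition~\ref{prop:two} provides this slope.
Suppose instead that one of them, say a diagram of $X$, is a mixed sum along $g$.
We claim that $g$ also belongs to the other equator.
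If the other diagram of $X$ is mixed, this is Lemma~\ref{lem:standard}(3).
If it is tight and the claim fails, then it is ringed with axis $g$, by Theorem~\ref{thm:sum}.
By Corollary~\ref{coro:indec} and Lemma~\ref{lem:position}(3), the body of the ring is then an atom, up to twists along $g$.
This contradicts Lemma~\ref{lem:ring}(2) and proves the claim.

If a diagram of $Y$ were mixed along a slope $g'\ne g$, then both equators would be $\{g,g'\}$.
By Theorem~\ref{thm:tait}, none of the four diagrams would be alternating.
The two sides in $D$ would then be mixed along different slopes, contrary to the choice of $\Sigma$.
So $g$ is the required slope.

Take this slope to be $\infty$.
After a rigid rotation of $D'$, the two coordinate systems on $\Sigma$ differ by $k$ half-twists, so $D'$ is the closure of $(X+[k])+([-k]+Y)$.
Apply Proposition~\ref{prop:compare} to both sides.
It shows that $D$ and $D'$ are the closures of sums of atoms $T_1+\dots+T_p$ and $T_1'+\dots+T_p'$, where
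\[
T_i'=[-k_{i-1}]+T_i+[k_i],\qquad k_0=k_p=0.
\]
The differences $k_i-k_{i-1}$ sum to zero.
So as many atoms change from positive to negative as from negative to positive, and all of these are switchable after flypes.
A transfer on one atom of each kind, in positions $i<j$, changes $k_i,\dots,k_{j-1}$ by one and cancels both differences.
Repeating, we reach $k_i=0$ for all $i$.
Then $T_i$ and $T_i'$ are flype-equivalent by Theorem~\ref{thm:tait}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ and $D'$ be minimal diagrams with waists $\Sigma$ and $\Sigma'$.
By Proposition~\ref{prop:visible}, we may assume that neither waist is visible in the other diagram.
By Lemma~\ref{lem:position}(1), there are two cases.

\textbf{Case 1:} The spheres are disjoint.
If the side of $\Sigma'$ containing $\Sigma$ is a mixed sum, then $\Sigma$ lies in one of its atoms, by Lemma~\ref{lem:position}(2) and Corollary~\ref{coro:indec}.
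So $\Sigma$ lies in an alternating subdiagram of $D'$ in any case.
By Remark~\ref{rmk:relative}, one side $X$ of $\Sigma$ is the body of a ring in that subdiagram.
The other side is $Y=P+Q$ along the axis $g$, where $P$ and $Q$ are the two disks of $D'$ complementary to the ring.
Neither is integral: the inner one by Corollary~\ref{coro:indec}, and the outer one because it contains a side of $\Sigma'$.

By Lemma~\ref{lem:ring}(2), $X$ and $Y$ have essential Conway disks of different slopes.
Hence both sides of $D$ are tight.
By the same lemma, $g$ is not a slope of their equator.
Theorem~\ref{thm:sum} shows that the diagram of $Y$ is ringed, so $Y=P_1+Z_1$, where $Z_1$ is the body.
The essential Conway disk of $Y$ is unique, by Corollary~\ref{coro:indec} and Lemma~\ref{lem:position}(2).
So $Z_1$ is isotopic to $P$ or $Q$, and $\partial Z_1$ is visible in $D'$.

By Lemma~\ref{lem:pair}, the diagram of $X$ in $D$ is, up to flypes, a sum of two switchable diagrams.
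Flype its two extra crossings to diagonally opposite corners; either diagonal can be used.
The diagram is then a ring around a crossingless disk.
Choose the diagonal so that these two crossings lie on the strands carrying the beads of $Y$.
The four edges through $\Sigma$ are non-alternating, so one ring passes under two strands and the other passes over the remaining two.

Exchange the rings to obtain a minimal diagram $D''$.
The two rings have the same over/under pattern on their boundary circles, so the circle between them again divides the diagram into two alternating blocks.
One block is the ring of $Z_1$ around a crossingless disk, and that disk is integral along the axis.
So the waist of $D''$ is isotopic to $\partial Z_1$.
Proposition~\ref{prop:visible} now relates $D''$ to $D'$.

\textbf{Case 2:} The spheres meet in one curve, of slope $g$ on each.
All four sides then contain essential Conway disks of slope $g$.
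Suppose $g$ belonged to the equator of $D$.
Then both sides of $\Sigma$ would be sums of atoms along $g$.
By Lemma~\ref{lem:position}(2), the two halves of $\Sigma'$ would be dividing disks, and $\Sigma'$ would be visible in $D$.
The same holds with $D$ and $D'$ interchanged.
So $g$ belongs to neither equator.
By Lemma~\ref{lem:standard}(3) and Theorem~\ref{thm:sum}, all four sides are tight and ringed with axis $g$.

Write the sides of $\Sigma$ as $P_1+Z_1$ and $P_2+Z_2$.
Each has a unique essential Conway disk, and $\Sigma'$ is the union of these disks.
If the two rings had their beads on the same pair of strands, then one side of $\Sigma'$ would be $P_1+P_2$.
By Lemmas~\ref{lem:ring}(1) and~\ref{lem:pair}, $g$ would then belong to the equator of $D'$, which is false.

So the beads lie on complementary pairs of strands, and $\Sigma'$ bounds $P_1+Z_2$.
As in Case 1, the rings can be exchanged.
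In the resulting minimal diagram, the circle between the rings encloses $P_1+Z_2$, so $\Sigma'$ is visible.
Proposition~\ref{prop:visible} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:flypes}]
Let $D$ be the given diagram, and let $X$ be the side that is neither a visible sum nor ringed.
By Theorem~\ref{thm:sum}, $X$ has no essential Conway disk.
If the waist of $D$ were not visible in another minimal diagram, then the opening of Case 1 or Case 2 would produce such a disk.
So Proposition~\ref{prop:visible} applies.
In its proof, $X$ is a single atom, which is tight and hence not switchable.
All other atoms of $D$ have the opposite sign.
Therefore no transfer is needed.
\end{proof}

\begin{thebibliography}{DFK+08}

\bibitem[Abe09]{Abe} T. Abe, \emph{The Turaev genus of an adequate knot}, Topology Appl. \textbf{156} (2009), 2704--2712.

\bibitem[Ada94]{Ada} C. Adams, \emph{Toroidally alternating knots and links}, Topology \textbf{33} (1994), 353--369.

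\bibitem[AL17]{AL} C. Armond and A. Lowrance, \emph{Turaev genus and alternating decompositions}, Algebr. Geom. Topol. \textbf{17} (2017), 793--830.

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BS16]{BS} F. Bonahon and L. Siebenmann, \emph{New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, manuscript, 1979--2016.

\bibitem[Con70]{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem[DFK+08]{DFKLS} O. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin, and N. Stoltzfus, \emph{The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B \textbf{98} (2008), 384--399.

\bibitem[GL78]{GL} C. McA. Gordon and R. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

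\bibitem[Gre17]{Gre} J. Greene, \emph{Alternating links and definite surfaces}, Duke Math. J. \textbf{166} (2017), 2133--2151.

\bibitem[How17]{How} J. Howie, \emph{A characterisation of alternating knot exteriors}, Geom. Topol. \textbf{21} (2017), 2353--2371.

\bibitem[HTT19]{HTT} J. Hass, A. Thompson, and A. Tsvietkova, \emph{Tangle decompositions of alternating link complements}, arXiv:1906.06571.

\bibitem[Jac80]{Jac} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. Math. 43, Amer. Math. Soc., 1980.

\bibitem[Kim18]{Kim} S. Kim, \emph{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc. \textbf{146} (2018), 875--890.

\bibitem[Kin20]{Kin} T. Kindred, \emph{A geometric proof of the flyping theorem}, arXiv:2008.06490.

\bibitem[KSS03]{KSS} T. Kanenobu, H. Saito, and S. Satoh, \emph{Tangles with up to seven crossings}, Interdiscip. Inform. Sci. \textbf{9} (2003), 127--140.

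\bibitem[KWZ24]{KWZ} A. Kotelskiy, L. Watson, and C. Zibrowius, \emph{Thin links and Conway spheres}, Compos. Math. \textbf{160} (2024).

\bibitem[Lic81]{Lic} W. B. R. Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. \textbf{267} (1981), 321--332.

\bibitem[LT88]{LT} W. B. R. Lickorish and M. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem[Men84]{Men} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem[MM26]{MM} B. McKay and J. Meier, \emph{A census of alternating tangles}, arXiv:2611.25042.

\bibitem[MT93]{MT} W. Menasco and M. Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. (2) \textbf{138} (1993), 113--171.

\bibitem[ST98]{ST} C. Sundberg and M. Thistlethwaite, \emph{The rate of growth of the number of prime alternating links and tangles}, Pacific J. Math. \textbf{182} (1998), 329--358.

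\bibitem[Thi88]{Thi88} M. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

\bibitem[Thi91]{Thi91} M. Thistlethwaite, \emph{On the algebraic part of an alternating link}, Pacific J. Math. \textbf{151} (1991), 317--333.

\bibitem[Thi98]{Thi98} M. Thistlethwaite, \emph{On the structure and scarcity of alternating links and tangles}, J. Knot Theory Ramifications \textbf{7} (1998), 981--1004.

\bibitem[Wei71]{Wei} C. M. Weinbaum, \emph{The word and conjugacy problems for the knot group of any tame, prime, alternating knot}, Proc. Amer. Math. Soc. \textbf{30} (1971), 22--26.

\end{thebibliography}

\end{document}
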